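\documentclass[a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\CVCYC}{{\mathcal{C}\hspace{-1pt}\mathrm{vcy}}}
\newcommand{\COP}{{\mathcal{C}\hspace{-1pt}\mathrm{op}}}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Kgroup}{K}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Parallel geodesics and the K-theory of completed Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Farrell--Jones conjecture, Hecke algebras, BN-pairs, flow spaces}

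\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bartels, L\"uck and Witzel that td-groups with a BN-pair whose subgroup $B$ is compact and open satisfy the $\CVCYC$-Farrell--Jones conjecture. We also show that the flow space assumption on which this theorem rests holds for all smooth proper cocompact actions on locally compact $\CAT(0)$-spaces.
\end{abstract}

\maketitle

\section*{Introduction}
\refstepcounter{section}

Let $G$ be a td-group, that is, a locally compact, second countable, totally disconnected Hausdorff group, and let $R \supseteq \IQ$ be a ring. Convolution turns the locally constant $R$-valued functions of compact support on $G$ into the Hecke algebra $\calh(G;R)$. To compute its K-theory, Bartels and L\"uck formulated the $\CVCYC$-Farrell--Jones conjecture~\cite[Conj.~5.12]{BL-K} and proved it for reductive $p$-adic groups~\cite[Thm.~5.15]{BL-K}. When $R$ is a field, or more generally uniformly regular, the conjecture reduces the computation to compact open subgroups. In degree zero it gives
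\[
  \colim_{U \in \Sub_\COP(G)} \Kgroup_0(\calh(U;R)) \;\cong\; \Kgroup_0(\calh(G;R)).
\]

The geometric part of their proof takes place on the flow space of a $\CAT(0)$-space. It needs a hypothesis on the stabilizers of periodic geodesics~\cite[Assum.~2.7]{BL-maps}, which they checked for Bruhat--Tits buildings. Bartels, L\"uck and Witzel checked it for strongly transitive actions on locally finite buildings. They obtained the following theorem~\cite[Thm.~1.2]{BLW}, which covers completed Kac--Moody groups over finite fields~\cite[Prop.~4.3]{BLW}.

\begin{theorem}\label{thm:BN}
Let $G$ be a td-group with a BN-pair\footnote{As in~\cite{BLW}, BN-pairs have finite rank. In~\cite{BLW} td-groups are only required to be first countable. This makes no difference here, because $G$ is the union of the countably many compact sets $BwB$.} $(B,N)$ such that $B$ is compact and open. Then the $\CVCYC$-Farrell--Jones conjecture holds for $G$.
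\end{theorem}

This note gives a simpler proof. Like~\cite{BLW}, we start from the reduction of the conjecture to the assumption, recalled as Theorem~\ref{thm:BL}. The new point is that stabilizers can be removed from the assumption. It suffices that, in a compact set meeting every orbit of the flow space, the geodesics of bounded period fall into \emph{finitely many parallel classes}. This follows from the triangle inequality (Proposition~\ref{prop:criterion}). For a BN-pair, the Bruhat decomposition shows that the geodesics in question are axes of finitely many elements of the Weyl group, and axes of one element are parallel.

These two observations replace the main argument of~\cite[Lem.~2.4--2.6]{BLW}. That argument treats translations and pointwise stabilizers in two separate proofs by contradiction, using repeated passage to subsequences, a comparison of translation lengths and the Flat Strip Theorem. The axioms for apartment systems that are set up and verified in~\cite{BLW} are no longer needed either. We keep from~\cite[App.~A]{BL-maps} and~\cite[Lem.~2.3]{BLW} the idea of moving all geodesics into one apartment by compactness. For discrete groups, periodic geodesics are already sorted into families of axes in~\cite{BL-flow}.

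The proof of Theorem~\ref{thm:BN} is complete at the end of Section~\ref{sec:BN}. In Section~\ref{sec:general} we use the same criterion to settle the question, left open in the introduction to~\cite{BL-maps}, whether the assumption is automatic.

\begin{theorem}\label{thm:general}
Every smooth proper cocompact isometric action of a td-group on a locally compact $\CAT(0)$-space satisfies~\cite[Assum.~2.7]{BL-maps}.
\end{theorem}

Together with Theorem~\ref{thm:BL} this confirms the expectation expressed in~\cite[Rem.~1.12]{BL-K}.

\begin{corollary}
Let a td-group $G$ act on a locally finite building of finite rank. If the action on the Davis realization is smooth, proper and cocompact, then the $\CVCYC$-Farrell--Jones conjecture holds for $G$.
\end{corollary}

In~\cite[proof of Prop.~2.7]{BLW} the reduction is applied to general $\CAT(0)$-spaces. With the reduction in that form, Theorem~\ref{thm:general} gives the conjecture for all td-groups acting as above on a finite dimensional $\CAT(0)$-space, as asked in the introduction to~\cite{BLW}.

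\section{The flow space}\label{sec:flow}

Fix a locally compact $\CAT(0)$-space $(X,d)$ on which a td-group $G$ acts isometrically, properly, cocompactly and smoothly. The last condition says that all stabilizers $G_x$ are open. Closed balls in $X$ are compact~\cite[Prop.~I.3.7]{BH}. As the action is proper and smooth, an orbit has only finitely many points in any bounded set.

The flow space $\FS$ consists of the continuous maps $c \colon \IR \to X$ that are isometric on some interval and locally constant outside it. It carries the flow $(\Phi_t c)(s) = c(s+t)$ and the metric
\[
  d_{\FS}(c,c') = \int_\IR \frac{d(c(s),c'(s))}{2e^{|s|}}\,ds.
\]
This metric is proper, it induces the topology of uniform convergence on compact sets, and $c \mapsto c(0)$ is a proper map~\cite[Prop.~1.7, Prop.~1.9, Lem.~1.10]{BL-flow}. So $G$ acts properly and cocompactly on $\FS$. Put
\begin{align*}
  V_c &= \{ v \in G \mid vc = \Phi_t c \text{ for some } t \in \IR \},\\
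  \tau_c &= \inf \{ t > 0 \mid \Phi_t c = vc \neq c \text{ for some } v \in G \},
\end{align*}
with $\inf \emptyset = \infty$. Then \cite[Assum.~2.7]{BL-maps} asks for a \emph{compact} set $\FS_0 \subseteq \FS$ with the following two properties.
\refstepcounter{theorem}
\begin{enumerate}[label=(\thetheorem\alph*),leftmargin=*]
\item\label{cover} Every $G$-orbit in $\FS$ meets $\FS_0$.
\item\label{stab} Given $\ell > 0$, each $c_0 \in \FS_0$ has an open neighborhood $U$ in $\FS_0$ such that $V_c \subseteq V_{c_0}$ whenever $c \in U$ and $\tau_c \leq \ell$.
\end{enumerate}

The following is our only K-theoretic input. It combines~\cite[Thm.~1.2]{BL-maps} with the proof of~\cite[Thm.~5.15]{BL-K}, and is recorded in this form in~\cite[Rem.~1.12]{BL-K}.

\begin{theorem}[Bartels--L\"uck]\label{thm:BL}
Suppose that $X$ is the Davis realization of a building of finite rank and that the action of $G$ comes from an action on the building. If some compact $\FS_0 \subseteq \FS$ satisfies~\ref{cover} and~\ref{stab}, then the $\CVCYC$-Farrell--Jones conjecture holds for $G$.
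\end{theorem}

Call $c \in \FS$ a \emph{line} if it is isometric on all of $\IR$. A line $c$ is an \emph{axis} of $v \in G$ if $vc = \Phi_t c$ for some $t > 0$. Let $\Per_\ell$ be the $G$-invariant set of lines for which this holds with some $v \in G$ and some $t \in (0,\ell]$. If $\Phi_t c = vc \neq c$, then the interval on which $c$ moves is non-empty and invariant under translation by $t$, so $c$ is a line. Hence $\tau_c \leq \ell$ implies $c \in \Per_{\ell+1}$.

Two lines $c,c'$ are \emph{parallel} if $s \mapsto d(c(s),c'(s))$ is bounded. This is a $G$-invariant equivalence relation, and $c$ is parallel to $\Phi_t c$. The distance function is convex~\cite[Prop.~II.2.2]{BH}, so for parallel lines it is constant. In particular, parallel classes are closed in $\FS$, and parallel lines that agree at time $0$ are equal. Any two axes of the same element are parallel~\cite[Thm.~II.6.8]{BH}.

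We replace~\ref{stab} by the following condition.
\begin{enumerate}[label=(\thetheorem c),ref=($*$),leftmargin=*]
\item[($*$)] For every $\ell > 0$, the set $\FS_0 \cap \Per_\ell$ meets only finitely many parallel classes.
\end{enumerate}

\begin{proposition}\label{prop:criterion}
Condition $(*)$ implies~\ref{stab}.
\end{proposition}

\begin{proof}
Let $\ell > 0$, $c_0 \in \FS_0$ and $x = c_0(0)$. It suffices to find $U$ such that $V_c \subseteq V_{c_0}$ for all $c \in U \cap \Per_\ell$. Since $Gx$ is locally finite, there is $\epsilon > 0$ such that every point of $Gx$ at distance less than $2\epsilon$ from the compact set $c_0([0,\ell])$ lies in this set. Start with $\{ c \in \FS_0 \mid d(c(0),x) < \epsilon \}$ and remove those of the finitely many classes in $(*)$ that do not contain $c_0$. What remains is an open neighborhood $U$ of $c_0$ in $\FS_0$.

Let $c \in U \cap \Per_\ell$. Then $c_0$ is a line parallel to $c$. Suppose that $vc = \Phi_t c$ with $t \in [0,\ell]$. We have
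\[
  d(vx,c_0(t)) \;\leq\; d(vx,vc(0)) + d(c(t),c_0(t)) \;=\; 2\,d(x,c(0)) \;<\; 2\epsilon,
\]
so $vx = c_0(s)$ for some $s$. The lines $vc_0$ and $\Phi_s c_0$ are both parallel to $c$ and agree at time $0$. Thus they are equal, and $v \in V_{c_0}$.

Such elements $v$ generate $V_c$. Indeed, one of them has $t > 0$, and multiplying by its powers brings the shift of any element of $V_c$ into $[0,\ell]$.
\end{proof}

\section{Groups with a BN-pair}\label{sec:BN}

Let $G$, $B$ and $N$ be as in Theorem~\ref{thm:BN}, and let $(W,S)$ be the Coxeter system with $W = N/(B \cap N)$. For $J \subseteq S$ we have the subgroups $W_J = \langle J \rangle$ and $P_J = BW_JB$. The Bruhat decomposition~\cite[Ch.~IV, \S2.5]{Bourbaki} states that for all $I,J \subseteq S$ the natural map
\[
  W_I \backslash W / W_J \longrightarrow P_I \backslash G / P_J
\]
is bijective.

The Davis realization $X$ of the building of $(B,N)$ is the geometric realization of the poset of cosets $gP_J$ with $W_J$ finite. Let $D$ be the finite subcomplex spanned by the subgroups $P_J$ in this poset, and let $A = ND$ be the standard apartment. The group $B \cap N$ fixes $A$ pointwise, so $W$ acts on $A$. By the theorem of Moussong and Davis, $X$ has a $G$-invariant piecewise Euclidean $\CAT(0)$-metric in which the subcomplex $A$ is convex; see~\cite[\S11]{Davis} or~\cite[Ch.~12]{AB}.

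By construction every $G$-orbit in $X$, and every $W$-orbit in $A$, meets $D$ in exactly one point. The stabilizers of a point $p \in D$ in $G$ and in $W$ are $P_J$ and $W_J$, where $P_J$ is the smallest vertex of the simplex carrying $p$. As $W_J$ is finite, $P_J$ is compact and open, and $p$ lies in only $[P_J:B] < \infty$ translates of $D$. Moreover, $\{g \mid gD \cap D \neq \emptyset\}$ is the union of these finitely many groups $P_J$. So $X$ is locally finite and the action is smooth, proper and cocompact, as required in Section~\ref{sec:flow}.

\begin{lemma}\label{lem:pairs}
The map $W \backslash (A \times A) \to G \backslash (X \times X)$ is bijective.
\end{lemma}

\begin{proof}
Let $p,q \in D$ have stabilizers $P_I,P_J$. The $W$-orbits in $Wp \times Wq$ correspond to $W_I \backslash W / W_J$, and the $G$-orbits in $Gp \times Gq$ correspond to $P_I \backslash G / P_J$. Now apply the Bruhat decomposition.
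\end{proof}

\begin{proposition}\label{prop:BN}
The compact set $\FS_0 = \{ c \in \FS \mid c(\IR) \subseteq A,\ c(0) \in D \}$ satisfies~\ref{cover} and $(*)$.
\end{proposition}

\begin{proof}
Let $c \in \FS$ and $m \in \IN$. By the surjectivity in Lemma~\ref{lem:pairs}, some element of $G$ moves $c(-m)$ and $c(m)$ into $A$. By convexity it moves $c([-m,m])$ into $A$, and a further element of $N$ moves the image of $c(0)$ into $D$. So the sets
\[
  \{ g \in G \mid gc([-m,m]) \subseteq A,\ gc(0) \in D \}
\]
are non-empty. They are compact and decrease with $m$. Any $g$ in their intersection satisfies $gc \in \FS_0$. This proves~\ref{cover}.

Now let $c \in \FS_0 \cap \Per_\ell$, say $vc = \Phi_t c$ with $0 < t \leq \ell$. By the injectivity in Lemma~\ref{lem:pairs}, there are $w_m \in W$ with $w_m c(\pm m) = c(t \pm m)$. Geodesics in $X$ are unique, so $w_m c = \Phi_t c$ on $[-m,m]$. In particular, $w_m$ belongs to
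\[
  E = \{ w \in W \mid d(D,wD) \leq \ell \}.
\]
This set is finite, because $W$ injects into the discrete space $G/B$ and $G$ acts properly. Hence some $w \in E$ equals $w_m$ for infinitely many $m$, and $c$ is an axis of (any lift to $N$ of) $w$. Axes of one element are parallel, so $\FS_0 \cap \Per_\ell$ meets at most $|E|$ parallel classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BN}]
By Propositions~\ref{prop:BN} and~\ref{prop:criterion}, the compact set $\FS_0$ satisfies~\ref{cover} and~\ref{stab}. So Theorem~\ref{thm:BL} applies.
\end{proof}

\section{Actions without apartments}\label{sec:general}

This section is not needed for Theorem~\ref{thm:BN}. We return to an arbitrary action as in Section~\ref{sec:flow} and prove Theorem~\ref{thm:general}.

The first lemma is a geometric variant of a result of Caprace, Reid and Willis~\cite[Lem.~3.3]{CRW}, which goes back to~\cite[Lem.~14]{Willis}. The choice of $r$ in its proof is the first step of Willis' tidying procedure.

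\begin{lemma}\label{lem:shadow}
Let $g \in G$ and $x \in X$. For every $v$ sufficiently close to $g$ there is $k \in G_x$ such that $v^j x = k g^j x$ for all $j \in \IZ$.
\end{lemma}

\begin{proof}
Write $x_j = g^j x$ and $y_j = v^j x$. Let $H_m$ be the pointwise stabilizer of $\{x_{-m},\dots,x_0\}$. The orbits $H_m x_1$ are finite and decrease with $m$, so there is $r$ with $H_m x_1 = H_r x_1$ for all $m \geq r$. By smoothness, if $v$ is close to $g$ then $y_j = x_j$ for $-r \leq j \leq 1$. Fix such a $v$.

We claim that for each $m \geq r$ there is $h \in G$ with $hy_j = x_j$ for $-m \leq j \leq 1$. For $m = r$ take $h = 1$. If $h$ works for $m$, then $h' = g^{-1}hv$ satisfies $h'y_j = x_j$ for $-m-1 \leq j \leq 0$. In particular $h' \in H_r$, and therefore
\[
  h'y_1 = h'x_1 \in H_r x_1 = H_{m+1} x_1.
\]
Choose $u \in H_{m+1}$ with $uh'y_1 = x_1$. Then $uh'$ works for $m+1$, which proves the claim.

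Replacing $h$ by $g^i h v^{-i}$ shifts the range of $j$ by $i$. So the decreasing compact sets $\{ h \in G_x \mid hy_j = x_j \text{ for } |j| \leq m \}$ are all non-empty. Take for $k^{-1}$ an element of their intersection.
\end{proof}

\begin{lemma}\label{lem:local}
The set $\Per_\ell$ is closed in $\FS$. If $c,c' \in \Per_\ell$ and $c'$ is sufficiently close to $c$, depending on $c$ and $\ell$, then $kc'$ is parallel to $c$ for some $k \in G_{c(0)}$.
\end{lemma}

\begin{proof}
Let $c_n \to c$ be lines with $v_n c_n = \Phi_{t_n} c_n$ and $0 < t_n \leq \ell$. It suffices to show that $c \in \Per_\ell$ and that the second assertion holds along a subsequence of the $c_n$. The limit $c$ is a line. Put $x = c(0)$. The points $v_n x$ are bounded, so after passing to a subsequence $v_n \to g$ and $t_n \to t$. Then $gc = \Phi_t c$. For large $n$ we have $v_n x = gx$, and $v_n$ has no fixed point because it has an axis. Hence $t > 0$ and $c \in \Per_\ell$.

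For large $n$, Lemma~\ref{lem:shadow} gives $k_n \in G_x$ with $k_n c(jt) = v_n^j x$ for all $j \in \IZ$. So the lines $v_n k_n c$ and $\Phi_t k_n c$ agree on $t\IZ$ and are equal. Thus $k_n c$ and $c_n$ are both axes of $v_n$, and $k_n^{-1} c_n$ is parallel to $c$.
\end{proof}

We now construct $\FS_0$ by successive approximation, in the manner of Michael's zero-dimensional selection theorem~\cite{Michael}.

\begin{proposition}\label{prop:general}
There is a compact set $\FS_0 \subseteq \FS$ satisfying~\ref{cover} and $(*)$.
\end{proposition}

\begin{proof}
For $n \geq 1$, call $c'$ an \emph{$n$-successor} of $c$ if $d_{\FS}(c,c') \leq 2^{-n}$ and either $c' \notin \Per_{n+1}$ or $c'$ is parallel to $c$. For each $c \in \FS$ choose a closed ball $Q$ around $c$, of positive radius at most $2^{-n}$, so small that $U_n(c) = GQ$ has the following properties.
\begin{enumerate}[label=(\roman*)]
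\item\label{avoid} If $U_n(c)$ meets $\Per_n$, then $c \in \Per_n$.
\item\label{succ} Every $G$-orbit in $U_n(c)$ contains an $n$-successor of $c$.
\end{enumerate}
Lemma~\ref{lem:local} makes this possible. For~\ref{succ}, any $c' \in Q \setminus \Per_{n+1}$ is itself an $n$-successor. For $c' \in Q \cap \Per_{n+1}$, the translate $kc'$ from the lemma is parallel to $c$. It satisfies $d_{\FS}(kc',c) = d(c'(0),c(0))$, which is at most $2^{-n}$ if $Q$ is small.

Each $U_n(c)$ is a closed, $G$-invariant, cocompact neighborhood of $c$. So there is a finite set $T$ such that the $U_1(c)$ with $c \in T$ cover $\FS$. By~\ref{succ}, for all $c$ and $n$ there is also a finite set $T_n(c)$ of $n$-successors of $c$ such that the $U_{n+1}(c')$ with $c' \in T_n(c)$ cover $U_n(c)$.

A \emph{branch} is a sequence $(c_n)_{n \geq 1}$ with $c_1 \in T$ and $c_{n+1} \in T_n(c_n)$ for all $n$. There are finitely many possibilities for each $c_n$, so the branches form a compact space. Every branch has a limit $c_\infty$. It depends continuously on the branch, since $d_{\FS}(c_n,c_\infty) \leq 2^{1-n}$. Let $\FS_0$ be the set of limits of those branches for which
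\[
  c_\infty \in U_n(c_n) \quad \text{for all } n.
\]
This is a closed condition on the branch, so $\FS_0$ is compact.

Given $c \in \FS$, we can choose inductively a branch with $c \in U_n(c_n)$ for all $n$. By~\ref{succ} the closed orbit $Gc$ comes within $2^{-n}$ of $c_n$, so $c_\infty \in Gc$. As the $U_n(c_n)$ are $G$-invariant, $c_\infty \in \FS_0$. This proves~\ref{cover}.

Finally, let $\ell \geq 1$ be an integer and let $c_\infty \in \FS_0 \cap \Per_\ell$ be the limit of a branch as in the definition of $\FS_0$. By~\ref{avoid} we have $c_n \in \Per_n$ for all $n \geq \ell$. Hence $c_{n+1}$ is parallel to $c_n$ for all $n \geq \ell$. Parallel classes are closed, so $c_\infty$ is parallel to $c_\ell$. There are only finitely many possibilities for $c_\ell$, and $(*)$ follows.
\end{proof}

Propositions~\ref{prop:general} and~\ref{prop:criterion} together prove Theorem~\ref{thm:general}.

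\end{document}
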